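\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\epsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{A Short Proof of the Virasoro Invariance\\ of the Extended Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dubrovin and Zhang that the Virasoro
operators $L_m$, $m\ge-1$, act on tau functions as infinitesimal symmetries of
the extended Toda hierarchy and, after a shift of the times, annihilate the tau
function of a generic solution. The proof rests on the bihamiltonian recursion,
the Leibniz rule and a count of degrees. It requires no quasi-triviality, no
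genus zero constraints and no wave functions. The symmetries are obtained for
all solutions at once, and the constraints without a nondegeneracy assumption.
\end{abstract}

\section{Introduction}

The extended Toda hierarchy arose in the work of Getzler \cite{G} and Zhang
\cite{Z} on the Gromov--Witten invariants of $CP^1$. Carlet, Dubrovin and Zhang
\cite{CDZ} constructed a logarithm of the operator
$L=\Lambda+v+e^u\Lambda^{-1}$, where $\Lambda=e^{\ve\pal_x}$, and wrote the
hierarchy as
\begin{gather*}
\ve\frac{\pal L}{\pal t^{\al,p}}=[A_{\al,p},L],\qquad \al=1,2,\quad p\ge0,\\
A_{1,p}=\frac2{p!}\Big[L^p\Big(\log L-\sum_{j=1}^p\frac1j\Big)\Big]_+,\qquad
A_{2,p}=\frac1{(p+1)!}\big[L^{p+1}\big]_+ .
\end{gather*}
We need only its basic properties, listed as (A)--(C) below.

We identify $x$ with $t^{1,0}$ and put $w=(v,u)^T$. The letters $a,b,r$ stand
for pairs $(\al,p)$ with $p\ge 0$, and $a-1$ means $(\al,p-1)$. Fix series
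$c^a(\ve)\in\mathbb C[[\ve]]$, all but finitely many of them zero, and set
\[
T^a=\frac{t^a-c^a(\ve)}{\ve},\qquad
\pal_a=\frac{\pal}{\pal T^a}=\ve\frac{\pal}{\pal t^a},\qquad
d_{\al,p}=p+\al-1 .
\]
We write $n=T^{1,0}$, $s=T^{2,0}$, and also use $n$, $s$ for the indices
$(1,0)$, $(2,0)$. Thus $d_a\ge1$ unless $a=n$. Finally, let
\[
\Delta=\Lambda-1,\qquad \nabla=1-\Lambda^{-1},\qquad
\B_+=\pal_n/\Delta,\qquad \B_-=\pal_n/\nabla .
\]
The operators $\B_\pm$ are invertible power series in $\pal_n=\ve\pal_x$.

Let $\A$ be the ring of series $\sum_{k\ge0}\ve^kf_k$, where $f_k$ is a
polynomial in $v,u,e^{\pm u}$ and the $x$-derivatives of $v,u$, with exactly $k$
differentiations in each monomial. It is graded by
\[
\deg\pal_n^kv=1,\qquad \deg\pal_n^ku=0,\qquad \deg e^u=2 .
\]
This is a subring of the graded ring of \cite{CDZ}. It suffices because $\ve$
and $\pal_x$ enter the constructions only through $\ve\pal_x$. The following
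facts are taken from \cite[Sections 2--4]{CDZ}.

\medskip\noindent
{\bf (A)} There are densities $h_{\al,p}\in\A$, $p\ge-1$, homogeneous of degree
$p+\al$, with $h_{1,-1}=\B_-u$ and $h_{2,-1}=v$. Put
$H_{\al,p}=\int h_{\al,p}\,dx$ and
$G_{\al,p}=(\delta H_{\al,p}/\delta v,\ \delta H_{\al,p}/\delta u)^T$.
Then $\delta H_a/\delta v=h_{a-1}$. The flows commute and have the form
\[
\pal_aw=U_1G_a,\qquad U_1=\begin{pmatrix}0&\Delta\\ \nabla&0\end{pmatrix}.
\]
In particular, $\pal_a$ is a derivation of $\A$ of degree $d_a$. The flow
$\pal_s$ is the Toda lattice $\pal_sv=\Delta e^u$, $\pal_su=\nabla v$.

\medskip\noindent
{\bf (B)} The operator
\[
U_2=\begin{pmatrix}\Lambda\circ e^u-e^u\Lambda^{-1}&v\Delta\\
\nabla\circ v&\nabla(\Lambda+1)\end{pmatrix}
\]
is Hamiltonian, and
\begin{equation}\label{lenard}
U_2G_{\al,p-1}=U_1\big(d_{\al,p}\,G_{\al,p}+2\delta_{\al,1}G_{2,p-1}\big),
\qquad p\ge0 .
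\end{equation}

\noindent
{\bf (C)} There are elements $\Omega_{ab}=\Omega_{ba}\in\A$, homogeneous of
degree $d_a+d_b$, such that $\Delta\Omega_{ab}=\pal_bh_{a-1}$. We have
$\Omega_{an}=\B_+h_{a-1}$; for $a=n$ this fixes an additive constant.

\medskip
Solutions are taken in $\mathbb C[[{\bf t},\ve]]$. By a constant we mean a
quantity independent of ${\bf t}$.

\begin{defn}[\cite{CDZ}]
A \emph{tau function} of a solution $w$ is an expression $\tau=e^F$,
$F\in\ve^{-2}\mathbb C[[{\bf t},\ve]]$, such that $\pal_a\pal_bF=\Omega_{ab}$
along $w$ for all $a,b$.
\end{defn}

Every solution has a tau function, and $F$ is unique up to an affine function of
the times. By (A) and (C),
\begin{equation}\label{vu}
h_{a-1}=\Delta\pal_aF,\qquad v=\Delta\pal_sF,\qquad u=\nabla\Delta F .
\end{equation}

The Virasoro operators \cite{EHX,DZ2} are\footnote{Two indices in the last
formula are misprinted in the Introduction of the arXiv version of \cite{DZ}.}
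\begin{align*}
L_{-1}&=X+ns,\qquad X=\sum_{\al}\sum_{p\ge1}T^{\al,p}\pal_{\al,p-1},\\
L_0&=n^2+\sum_{k\ge1}\Big[k\big(T^{1,k}\pal_{1,k}+T^{2,k-1}\pal_{2,k-1}\big)
+2T^{1,k}\pal_{2,k-1}\Big],\\
L_m&=\sum_{k=1}^{m-1}k!\,(m-k)!\,\pal_{2,k-1}\pal_{2,m-k-1}
+2\sum_{k\ge0}\sigma_m(k)\,T^{1,k}\pal_{2,m+k-1}\\
&\quad+\sum_{k\ge1}\frac{(m+k)!}{(k-1)!}
\big(T^{1,k}\pal_{1,m+k}+T^{2,k-1}\pal_{2,m+k-1}\big),\qquad m\ge1,
\end{align*}
where $\sigma_m(0)=m!$ and
$\sigma_m(k)=\frac{(m+k)!}{(k-1)!}\sum_{j=k}^{m+k}\frac1j$ for $k\ge1$. They
satisfy $[L_i,L_j]=(i-j)L_{i+j}$. The shift ${\bf c}=(c^a(\ve))$ is built into
our notation, and ${\bf c}=0$ gives the unshifted operators.

The \emph{generic solutions} of Dubrovin and Zhang \cite{DZ} are the solutions
of the Euler--Lagrange equations
\begin{equation}\label{EL}
\sum_a T^a\,G_{a-1}=0
\end{equation}
whose value at ${\bf t}=0$, $\ve=0$ is a nondegenerate critical point of the
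function $\sum_ac^ah_{a-1}|_{\ve=0}$. The following statement contains the main
theorem of \cite{DZ}.

\begin{main}
1. Let $\tau$ be a tau function of any solution $w$, and let $m\ge-1$. Modulo
$\delta^2$, the functions
\[
\tilde v=v+\delta\,\Delta\pal_s\frac{L_m\tau}{\tau},\qquad
\tilde u=u+\delta\,\nabla\Delta\frac{L_m\tau}{\tau}
\]
form a solution of the extended Toda hierarchy, and $\tau+\delta L_m\tau$ is a
tau function of it.

2. Let $w$ be a solution of the hierarchy satisfying \eqref{EL}, for instance a
generic solution. Then $w$ has a tau function, unique up to a constant factor,
for which $L_{-1}\tau/\tau$ is constant. This tau function satisfies
\[
L_m\tau=0,\qquad m\ge-1 .
\]
\end{main}

In \cite{DZ} part 2 is proved first, with the help of the quasi-triviality
theorem of \cite{DZ3} and the genus zero constraints of \cite{DZ2}. Part 1 is
then deduced on the dense class of generic solutions. Bakalov and Wheeless
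\cite{BW} gave another proof of part 1, by means of wave operators,
Orlov--Schulman operators and an analogue of the Adler--Shiota--van Moerbeke
formula.

We prove part 1 by induction on $m$. An identity of Getzler shows that the
obstruction for $L_m$ to be a symmetry does not depend on $x$. The Leibniz rule
shows that this obstruction is an element of $\A$ of positive degree, so it is
zero. Part 2 is then a short consequence of part 1. Sections 2--4 contain the
whole proof. In Section 5 we check that our conventions match those of
\cite{DZ}, and we describe what is borrowed from earlier work.

\section{Some formulae for tau functions and their variations}

The operators $\pal_n$, $\Delta$, $\nabla$ differ by invertible factors, so they
have the same kernel. In $\A$ this kernel is $\mathbb C$. Hence:
\begin{equation}\label{K}
\text{\it an $x$-independent element of $\A$ of positive degree is zero.}
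\end{equation}

For a function $W$ of the times put
\[
\gamma(W)=(\Delta W,\ \pal_sW)^T,\qquad \R W=v\,\Delta W+(\Lambda+1)\pal_sW .
\]
Define a linear operator $N$ on the span of the $\pal_a$ by
\[
N\pal_{\al,p-1}=d_{\al,p}\,\pal_{\al,p}+2\delta_{\al,1}\pal_{2,p-1},\qquad p\ge1 .
\]

\begin{lemma}\label{basic}
We have $\Omega_{ss}=e^u$ and $G_a=(\B_+^{-1}\Omega_{an},\ \Omega_{as})^T$.
For every tau function,
\[
\gamma(\pal_aF)=G_a,\qquad \R\,\pal_aF=\Delta\,(N\pal_a)F .
\]
\end{lemma}

\begin{proof}
By (C) and (A), $\Delta\Omega_{as}=\pal_av=\Delta(\delta H_a/\delta u)$, and for
$a=s$ this equals $\Delta e^u$. So \eqref{K} gives
$\Omega_{as}=\delta H_a/\delta u$ and $\Omega_{ss}=e^u$. The first component of
$G_a$ is $h_{a-1}=\B_+^{-1}\Omega_{an}=\Delta\pal_aF$. Finally,
$\R\,\pal_aF-\Delta(N\pal_a)F$ is given by an element of $\A$ of degree $d_a+1$.
The second row of \eqref{lenard} says that $\nabla$ annihilates this element, so
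it vanishes by \eqref{K}.
\end{proof}

By \eqref{vu}, the variation $F\mapsto F+\delta\,W$ changes $w$ by
$\delta\,U_1\gamma(W)$. Let $f'$ denote the linearization along $w$ of an element
$f$ of $\A$ or $\A^2$, so that $f(w+\delta\,y)=f(w)+\delta\,f'y+O(\delta^2)$.
Introduce the linear operators
\begin{align}
D_{ab}W&=\pal_a\pal_bW-\Omega_{ab}'\,U_1\gamma(W),\label{D}\\
E_aW&=(\pal_a-G_a'U_1)\,\gamma(W)=\big(\B_+^{-1}D_{an}W,\ D_{as}W\big)^T.\label{E}
\end{align}
The last equality follows from Lemma \ref{basic}.

If $E_aW=0$ for all $a$, then $y=U_1\gamma(W)$ satisfies $\pal_ay=U_1G_a'y$, that
is, $w+\delta\,y$ is a solution modulo $\delta^2$. If moreover $D_{ab}W=0$ for
all $a,b$, then $e^{F+\delta W}$ is its tau function modulo $\delta^2$. Note that
\begin{equation}\label{triv}
D_{ab}\,\pal_rF=0,\qquad E_n=0 .
\end{equation}
The first identity is the derivative of $\pal_a\pal_bF=\Omega_{ab}$ along
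$\pal_r$. The second holds because $G_n=(\B_-u,\B_+v)^T$, so that
$G_n'U_1=\pal_n$.

\begin{lemma}\label{step}
Suppose that $E_aW=0$ for all $a$ and that $\Delta\widetilde W=\R W$. Then
$E_a\widetilde W$ is independent of $x$ for all $a$.
\end{lemma}

\begin{proof}
Write $\gamma(W)=(\xi,\eta)^T$. Then $\pal_s\xi=\Delta\eta$, and the equation
$D_{ss}W=0$ reads $\pal_s\eta=e^u\nabla\xi$. Differentiating
$\Delta\widetilde W=v\xi+(\Lambda+1)\eta$ in $s$, we get
\[
\Delta\pal_s\widetilde W=(\Delta e^u)\,\xi+v\Delta\eta+(\Lambda+1)(e^u\nabla\xi)
=\Lambda(e^u\xi)-e^u\Lambda^{-1}\xi+v\Delta\eta .
\]
Together with $\nabla\Delta\widetilde W=\nabla\R W$ this means that
\begin{equation}\label{UU}
U_1\gamma(\widetilde W)=U_2\gamma(W).
\end{equation}

By \eqref{triv} we may assume $a\ne n$. Then \eqref{lenard} shows that the flow
$\pal_a$ is Hamiltonian with respect to $U_2$. A Hamiltonian flow $w_t=K$
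preserves its Hamiltonian operator $U$, in the sense that $U_t=K'U+U(K')^*$
\cite[Chapter 7]{O}. Here $K'=U_1G_a'$, with $U_1$ skew-adjoint and the Hessian
$G_a'$ self-adjoint. Therefore
\[
\pal_a(U_2)=U_1G_a'U_2-U_2G_a'U_1 .
\]
Differentiating \eqref{UU} along $\pal_a$ and using \eqref{UU} once more, we find
\[
U_1\pal_a\gamma(\widetilde W)
=U_1G_a'U_1\gamma(\widetilde W)+U_2(\pal_a-G_a'U_1)\gamma(W).
\]
Thus $U_1E_a\widetilde W=U_2E_aW=0$, which is the assertion.
\end{proof}

\section{Two properties of the Virasoro operators}

Let $J_0$ be multiplication by $n$, and let $J_k=k!\,\pal_{2,k-1}=N^{k-1}\pal_s$
for $k\ge1$. Induction on $m\ge0$ gives, for $p\ge1$,
\begin{align*}
N^{m+1}\pal_{1,p-1}&=\frac{(m+p)!}{(p-1)!}\,\pal_{1,m+p}
+2\sigma_m(p)\,\pal_{2,m+p-1},\\
N^{m+1}\pal_{2,p-1}&=\frac{(m+p+1)!}{p!}\,\pal_{2,m+p}.
\end{align*}
So all the operators $L_m$, $m\ge-1$, are given by the single formula
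\begin{equation}\label{Lm}
L_m=\sum_{\substack{i+j=m\\ i,j\ge0}}J_iJ_j+sJ_{m+1}
+\sum_\al\sum_{p\ge1}T^{\al,p}\,N^{m+1}\pal_{\al,p-1}.
\end{equation}
From now on we write $W_m=L_m\tau/\tau$. The first property is Getzler's
identity \cite{G}.

\begin{lemma}\label{getzler}
For every tau function and every $m\ge-1$ we have $\R W_m=\Delta W_{m+1}$.
\end{lemma}

\begin{proof}
The operators $\R$ and $\Delta$ commute with $T^{\al,p}$ for $p\ge1$. So by
Lemma \ref{basic} the contribution of the last sum in \eqref{Lm} satisfies the
identity by itself. The rest of $W_m$ is $S_m+sf_{m+1}$, where
\[
S_m=\sum_{i+j=m}(f_if_j+f_{ij}).
\]
Here $f_0=n$, $f_{i0}=f_{0j}=0$, and $f_i=J_iF$, $f_{ij}=J_iJ_jF$ for $i,j\ge1$.

Put $\bar f=\frac12(\Lambda+1)f$, so that $\R f=v\Delta f+2\pal_s\bar f$. We have
the product rules
\[
\Delta(fg)=\bar f\,\Delta g+\bar g\,\Delta f,\qquad
\overline{fg}=\bar f\bar g+\tfrac14\,\Delta f\,\Delta g .
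\]
Also $\R f_j=\Delta f_{j+1}$ for all $j\ge0$, by Lemma \ref{basic} and the
equality $\R n=v$. Consequently
\begin{align*}
\R(f_if_j)&=\bar f_i\,\Delta f_{j+1}+\bar f_j\,\Delta f_{i+1}
+\tfrac12\,\pal_s(\Delta f_i\,\Delta f_j),\\
\R f_{ij}&=\Delta f_{i,j+1}-(\pal_s\Delta f_i)\,\Delta f_j .
\end{align*}
The second line is trivial for $i=0$. For $i\ge1$ it is obtained by applying
$J_i$ to $\R f_j=\Delta f_{j+1}$, since $J_iv=\pal_s\Delta f_i$. In the sum over
$i+j=m$ the terms containing $\pal_s$ cancel, and we are left with
\[
\R S_m=\sum_{i+j=m}\big(2\bar f_i\,\Delta f_{j+1}+\Delta f_{i,j+1}\big)
=\Delta S_{m+1}-2\bar f_{m+1}.
\]
It remains to add $\R(sf_{m+1})=\Delta(sf_{m+2})+2\bar f_{m+1}$.
\end{proof}

The function $W_m$ involves the times and the first derivatives of $F$, which do
not lie in $\A$. The second property is that they disappear from $D_{ab}W_m$.

\begin{lemma}\label{local}
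The function $D_{ab}W_m$ is given by an element of $\A$ of degree $d_a+d_b+m$,
the same for all tau functions. If this degree is positive and $D_{ab}W_m$ is
independent of $x$ for all tau functions, then this element is zero.
\end{lemma}

\begin{proof}
Call the functions $T^r$ and $\pal_rF$ \emph{elementary}, and give them the
degrees $-d_r$ and $d_r$. All their derivatives of positive order lie in $\A$,
and each $\pal_b$ raises the degree by $d_b$. By \eqref{Lm}, $W_m$ is a linear
combination of elements $\Omega_{rr'}$ and of products $fg$ of two elementary
functions. All these terms have degree $m$.

By \eqref{D}, $D_{ab}$ is a differential operator in the times, of degree
$d_a+d_b$, with coefficients in $\A$ and without terms of order less than two.
So it preserves $\A$ and annihilates $T^r$. It annihilates $\pal_rF$ by
\eqref{triv}. Therefore, for elementary $f$ and $g$,
\[
D_{ab}(fg)=D_{ab}(fg)-f\,D_{ab}g-g\,D_{ab}f .
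\]
By the Leibniz rule, both $f$ and $g$ are differentiated in every term that
survives on the right. Hence every such term lies in $\A$.

The sums involved make sense in $\A$. Indeed, the part of $D_{ab}$ of order $k$
contributes $O(\ve^{k-2})$. Only finitely many products contribute, since
$D_{ab}$ commutes with $T^r$ unless $r\in\{a,b,n,s\}$.

Since the flows commute, there is a solution with arbitrary initial data in
$\mathbb C[[x]]^2$. So an element of $\A$ that is independent of $x$ along every
solution is annihilated by $\pal_n$. The last assertion now follows from
\eqref{K}.
\end{proof}

\section{Proof of the main theorem}

\noindent{\bf Part 1.} We must show that $D_{ab}W_m=0$ for all $a,b$. We first
prove, by induction on $m$, that
\begin{equation}\label{EW}
E_aW_m=0\quad\text{for all $a$ and all tau functions.}
\end{equation}

Let $m=-1$. Since $G_{1,-1}=(0,1)^T$ and $G_{2,-1}=(1,0)^T$, Lemma \ref{basic}
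gives
\begin{equation}\label{gW}
\gamma(W_{-1})=\sum_bT^b\,G_{b-1}.
\end{equation}
The operator $\pal_a-G_a'U_1$ annihilates every $G_{b-1}$. This is clear for the
two constant vectors and follows from \eqref{triv} for the others. So only the
explicit times in \eqref{gW} contribute to $E_aW_{-1}$. As
$U_1(nG_{1,-1})=(1,0)^T$, we obtain
\[
E_aW_{-1}=G_{a-1}-\frac{\pal G_a}{\pal v}.
\]
This is zero, because $\pal/\pal v$ commutes with variational derivatives and
\[
\int\frac{\pal h_a}{\pal v}\,dx=\int\frac{\delta H_a}{\delta v}\,dx=H_{a-1}.
\]

Now let $m\ge0$ and assume \eqref{EW} for $m-1$. By Lemmas \ref{getzler} and
\ref{step}, the functions $D_{an}W_m$ and $D_{as}W_m$ are independent of $x$. For
$a\ne n$ their degrees are positive, so they vanish by Lemma \ref{local}. Since
$E_n=0$, this proves \eqref{EW}.

By \eqref{EW}, $y=U_1\gamma(W_m)$ solves the linearized hierarchy. Hence
$\pal_b(f'y)=(\pal_bf)'y$ for all $f\in\A$. Take $f=h_{a-1}$. Then
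$f'y=\Delta\pal_aW_m$ by \eqref{EW}, and $\pal_bf=\Delta\Omega_{ab}$ by (C).
Thus $\Delta D_{ab}W_m=0$. If neither $a$ nor $b$ equals $n$, then
$d_a+d_b+m\ge1$, and Lemma \ref{local} gives $D_{ab}W_m=0$. The remaining case is
contained in \eqref{EW}.

We note that, by Lemma \ref{local}, what has been proved is a set of identities
in $\A$. So part 1 holds equally for series in $\ve$ with smooth or analytic
coefficients.

\medskip\noindent{\bf Part 2.} We use two observations.
\begin{itemize}
\item[(i)] If $\Delta W_m=0$, then $W_m$ is an affine function of the times.
Indeed, in this case $U_1\gamma(W_m)=0$, so $\pal_a\pal_bW_m=D_{ab}W_m=0$ by
part 1.
\item[(ii)] If $\ell=\lambda+\sum\lambda_{\al,p}T^{\al,p}$ is affine, then
$X\ell=\sum\lambda_{\al,p}T^{\al,p+1}$. So if $X\ell$ is constant, then $\ell$ is
constant and $X\ell=0$.
\end{itemize}

Take any tau function of $w$. By \eqref{gW}, the equations \eqref{EL} say that
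$\Delta W_{-1}=\pal_sW_{-1}=0$. By (i),
\[
W_{-1}=\lambda+\sum_\al\sum_{p\ge0}\lambda_{\al,p}T^{\al,p+1}
\]
with constant coefficients. Replacing $\tau$ by $e^{-\ell}\tau$, with $\ell$
affine, subtracts $X\ell$ from $W_{-1}$. By (ii) we can make $W_{-1}$ constant in
this way, and $\ell$ is unique up to a constant.

Fix this tau function, and suppose that $W_m$ is constant for some $m\ge-1$.
Then $\Delta W_{m+1}=\R W_m=0$, so $W_{m+1}$ is affine by (i). Since $W_{-1}$ is
constant,
\[
XW_{m+1}=\frac{[L_{-1},L_{m+1}]\,\tau}{\tau}=-(m+2)\,W_m .
\]
By (ii), $W_{m+1}$ is constant and $W_m=0$. By induction, $W_m=0$ for all
$m\ge-1$.\qed

\section{The generic solutions and their tau functions}

This section is not used in the proof above. It settles two points of comparison
with \cite{DZ}, so that nothing has to be quoted from that paper.

\medskip
First, a generic solution is defined there by \eqref{EL} alone. Let us see that
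it solves the hierarchy. By nondegeneracy, \eqref{EL} can be solved uniquely,
order by order in $\ve$, starting from the given critical point. Restrict this
solution to the $x$-axis, and let $w$ be the solution of the hierarchy with these
initial data. Along $w$ the left hand side $Y$ of \eqref{EL} satisfies the linear
equations $\pal_aY=G_a'U_1Y$, by \eqref{EW} and \eqref{gW}. It vanishes on the
$x$-axis, hence identically. By uniqueness, $w$ is the given generic solution.

\medskip
Second, the tau function of a generic solution is normalized in \cite{DZ} by a
genus expansion
\begin{equation}\label{genus}
F=\ve^{-2}{\cal F}_0+\sum_{g\ge1}\ve^{2g-2}F_g(w_0,\pal_xw_0,\dots,\pal_x^{3g-2}w_0),
\qquad X{\cal F}_0+\ve^2ns=0 .
\end{equation}
Here $w_0=(v_0,u_0)^T=\ve^{-2}(\pal_n\pal_s{\cal F}_0,\ \pal_n^2{\cal F}_0)^T$
solves the dispersionless hierarchy. This is the same normalization as ours.

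\begin{lemma}
If a tau function of a solution of \eqref{EL} has the form \eqref{genus}, then
$W_{-1}$ is constant.
\end{lemma}

\begin{proof}
From \eqref{genus} we get $Xw_0=(-1,0)^T$, and hence
\[
W_{-1}=-\sum_{g\ge1}\ve^{2g-2}\,\pal F_g/\pal v_0 .
\]
By \eqref{EL} this is independent of $x$. It suffices to show that the components
of the $\pal_x^kw_0$, $k\ge0$, have linearly independent differentials at
${\bf t}=0$, $\ve=0$. For then, by induction on $g$, each
$\pal_x(\pal F_g/\pal v_0)$ vanishes as a function of the jets, and
$\pal F_g/\pal v_0$ is constant.

The dispersionless flows have the following form \cite{D}. The series
$\sum_pz^p\,\pal w_0/\pal t^{\al,p}$ is the $\al$-th column of a matrix
$C\,\Theta(z)$, where
\[
C=\begin{pmatrix}\pal_xv_0&e^{u_0}\pal_xu_0\\ \pal_xu_0&\pal_xv_0\end{pmatrix},
\qquad \Theta(0)=1,\qquad \pal_x\Theta=zC\,\Theta .
\]
The equation $Xw_0=(-1,0)^T$ shows that $C(y_1,y_2)^T=(1,0)^T$ for some
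$y_1,y_2$. Then $C(e^{u_0}y_2,y_1)^T=(0,1)^T$, so $C$ is invertible. The
differentials in question are encoded by the rows of the matrices
\[
\pal_x^k(C\,\Theta)=\big(z^kC^{k+1}+\text{lower powers of }z\big)\,\Theta,
\qquad k\ge0 .
\]
These rows are independent because $C$ and $\Theta$ are invertible.
\end{proof}

\noindent{\it Remark 1.} Lemma \ref{getzler} is due to Getzler \cite{G}. Like the
formulae of Lemma \ref{basic}, it is also used in \cite{DZ}; we have reproved
both. The use of commutators with $L_{-1}$ to remove constants of integration
also comes from these two papers. For the KdV hierarchy, the passage from the
string equation to the Virasoro constraints by recursion goes back to \cite{DVV}.

\medskip
\noindent{\it Remark 2.} Producing higher symmetries from the Galilean one by a
recursion operator, as in Lemma \ref{step}, is a classical idea; see \cite{ZM}
and \cite[Section 3.10]{DZ3}. Liu, Wang and Zhang \cite{LWZ1,LWZ2} construct and
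linearize Virasoro symmetries for arbitrary semisimple Frobenius manifolds, using
variational bihamiltonian cohomology and the loop equation. A cancellation of
nonlocal terms similar to that of Lemma \ref{local} occurs in
\cite[Section 3.2]{LWZ2}. What we add is the use of this cancellation, together
with the grading, to close the induction for the operators $L_m$ themselves, and
the resulting deduction of part 2 from part 1. We do not recover the generality
of \cite{LWZ1,LWZ2}, nor the action on wave operators found in \cite{BW}.

\end{document}
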